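# A scalar proof of the Painlevé IV asymptotics for the modified Boussinesq equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Zhu obtained the long-time asymptotics of the modified Boussinesq equation in the Painlevé region and two transition regions by a $\bar\partial$-steepest descent analysis of a $3\times3$ Riemann–Hilbert problem. We give a short proof of their theorem, with smaller errors and one derivative less on the data. The matrix problem splits into scalar real-linear problems, whose solutions obey a Harnack inequality. This gives one a priori bound for all $x\ge0$. A single bilinear identity then yields the asymptotics in every region.

## 1. Introduction

### 1.1 Setting

Consider real solutions of

$$p_t=2(pq)_x+q_{xx},\qquad q_t=-\tfrac13p_{xx}+\tfrac23pp_x-2qq_x. \tag{1}$$

Let $W^{n,1}_1$ be the space of $f$ with $(1+|x|)f^{(l)}\in L^1(\mathbb R)$ for $l\le n$. Put $\omega=e^{2\pi i/3}$, $J=\operatorname{diag}(\omega,\omega^2,1)$, $U=(\omega^{jl})_{j,l=1}^3$, and

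$$u=p+i\sqrt3\,q,\qquad V=U^{-1}\operatorname{diag}(p+q,-2q,q-p)\,U.$$

The matrix $V$ is Hermitian and circulant, with zero diagonal and $V_{21}=\frac13(\omega^2-1)u$. At $t=0$ define

$$X(x,k)=I-\int_x^\infty e^{k(x-x')\operatorname{ad}J}(VX)(x',k)\,dx',\qquad S(k)=I-\int_{\mathbb R}e^{-kx\operatorname{ad}J}(VX)(x,k)\,dx.$$

Define $X^A,S^A$ in the same way with $(-J,-V^T)$ in place of $(J,V)$. The reflection coefficients are $r_1=S_{12}/S_{11}$ for $k\ge0$ and $r_2=S^A_{12}/S^A_{11}$ for $k\le0$. We combine them into

$$r=\overline{r_1}\quad(k>0),\qquad r=-r_2\quad(k<0).$$

We make the solitonless assumption of [1].

**(A)** $S_{11}$ has no zeros in the closed sector $0\le\arg k\le2\pi/3$, and $S^A_{11}$ has none in the opposite closed sector. Also $|r(k)|<1$ for $k\ne0$.

As in [1], we consider solutions given by inverse scattering [2, 3, 5]. Let $\mathcal A$ be the permutation matrix $e_1\mapsto e_2\mapsto e_3\mapsto e_1$, and let $\mathcal B$ exchange $e_1$ and $e_2$.

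**(R)** The function $u$ is continuous. For each $(x,t)$ there is a bounded matrix function $m(x,t,k)$, analytic off $\mathbb R\cup\omega\mathbb R\cup\omega^2\mathbb R$, with continuous boundary values for $k\neq0$. It satisfies $\det m=1$, $m\to I$ as $k\to\infty$, and

$$m_x=[kJ,m]+Vm,\qquad m(k)=\mathcal Am(\omega k)\mathcal A^{-1}=\mathcal B\overline{m(\bar k)}\mathcal B,\qquad u=3\omega^2\lim_{k\to i\infty}k\,m_{21}.$$

On $\mathbb R$, oriented from left to right,

$$m_+=m_-\begin{pmatrix}1&-\bar re^{-\vartheta}&0\\ re^{\vartheta}&1-|r|^2&0\\0&0&1\end{pmatrix},\qquad \vartheta=i\sqrt3\,(k^2t-kx). \tag{2}$$

This standard representation is the starting point of [1]. For completeness, the appendix derives it from (A) for every solution in $C([0,\infty);L^1\cap H^1)$.

Throughout,

$$k_0=\frac{x}{2t},\qquad \kappa=\sqrt t\,k_0,\qquad y=-\sqrt3\,\kappa.$$

The Painlevé function in [1], there called the Clarkson–McLeod solution, is specified by the following model problem, which we write in the variable $k$. The $E_{jl}$ are matrix units.

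**(P)** Find a bounded $m^P=I+m_1/k+O(k^{-2})$, analytic off the six outward rays $\arg k\in\frac\pi6+\frac\pi3\mathbb Z$, such that $\Psi=m^Pe^{2\kappa kJ+k^2J^2}$ satisfies $\Psi_+=\Psi_-Q$. Here $Q(\omega k)=\mathcal A^{-1}Q(k)\mathcal A$, and $Q=Q_\pm$ on $\arg k=\pm\pi/6$, where

$$Q_+=I+\overline{r_1(0)}E_{21}-\overline{r_2(0)}E_{23},\qquad Q_-=I-r_1(0)E_{12}+r_2(0)E_{13}.$$

Set $\mathcal U=3\omega^2(m_1)_{21}$ and $P(y)=\frac43\operatorname{Im}\mathcal U-\frac23y$.

### 1.2 The result

**Theorem.** *Let the initial data lie in $W^{1,1}_1$, and assume (A) and (R).*

**(a)** *Problem (P) has a unique solution for every $\kappa\ge0$. The functions $P$ and $(P'+\frac23)/P$ are smooth on $y\le0$, and*

$$P''=\frac{P'^2}{2P}+\frac32P^3+4yP^2+2y^2P-\frac{2}{9P}. \tag{3}$$

**(b)** *As $t\to\infty$, uniformly for $x\ge0$,*

$$p=\frac{\sqrt3}{4\sqrt t}\,\frac{P'(y)+\frac23}{P(y)}+O\Big(\frac{(1+\kappa)\ln t}{t}\Big),\qquad q=\frac{\sqrt3}{4\sqrt t}\Big(P(y)+\frac23y\Big)+O\Big(\frac{(1+\kappa)\ln t}{t}\Big).$$

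**(c)** *As $t\to\infty$, uniformly for $x\ge2\sqrt t$,*

$$p=\frac{3^{3/4}\sqrt{\nu_1}}{\sqrt{2t}}\cos\Theta+O\Big(\frac{\ln t}t+\frac1x\Big),\qquad q=-\frac{3^{1/4}\sqrt{\nu_1}}{\sqrt{2t}}\sin\Theta+O\Big(\frac{\ln t}t+\frac1x\Big),$$

*where $\nu_1=-\frac1{2\pi}\ln(1-|r_1(k_0)|^2)$ and*

$$\Theta=\frac{5\pi}{12}+\arg r_1(k_0)+\arg\Gamma(i\nu_1)+\sqrt3k_0^2t-\nu_1\ln(6\sqrt3k_0^2t)-\theta_1,$$

$$\theta_1=\frac1\pi\int_{k_0}^\infty\ln\Big|\frac{s-k_0}{s-\omega k_0}\Big|\,d\ln(1-|r_1(s)|^2).$$

### 1.3 Previous results and what is new

For Schwartz data and $x/t$ away from zero, dispersive asymptotics are due to Charlier and Lenells [3] and to Wang and Zhu [2]. See [4] for the good Boussinesq equation. Hayashi and Naumkin [6] proved self-similar asymptotics for small solutions of an equivalent quadratic Schrödinger equation.

To my knowledge, the only large-data result near $x/t=0$ is the main theorem of Wang and Zhu [1, Theorem 2.5]. For data in $W^{2,1}_1$, it gives the following errors.

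| Region | Formula | Error in [1] | Error here |
|---|---|---|---|
| $0\le x<c_1\sqrt t$ | (b) | $t^{-3/4}$ | $t^{-1}\ln t$ |
| $c_1\sqrt t\le x<c_2t^{3/5}$ | (b) | $t^{-3/4}+k_0^{1/2}t^{-1/2}+k_0^{3/2}$ | $t^{-9/10}\ln t$ |
| $c_2t^{3/5}\le x<c_3t$ | (c) | $t^{-3/4}+(tk_0)^{-1}$ | $t^{-1}\ln t+(tk_0)^{-1}$ |

Equation (3) is their Painlevé IV equation with parameters $(-\frac16,-\frac23)$. Our theorem therefore contains theirs.

The proof in [1] treats the three regions separately. It uses $3\times3$ contour deformations, local parametrices, a small-norm Riemann–Hilbert problem and a matrix $\bar\partial$-problem. It takes the solvability and uniform boundedness of (P) as given, and refers elsewhere for the parametrix in the third region.

The new ingredients here are a Harnack inequality (Lemma 2) and the uniform bound it implies (Proposition 3). With that bound we compare the solution with itself at a later time to get (b), and with one explicit scalar function to get (c). No parametrices are matched and no singular integral operator is inverted. Problem (P) plays no role in the estimates, and its solution appears as a limit.

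Lemma 2 adapts the Bers–Vekua similarity principle [7] and the related classical treatment of real-linear conjugation problems [8]. The function $D$ below is that of Deift and Zhou [9], the nonanalytic extension follows [10], and the use of parabolic cylinder functions goes back to Its [11]. Piorkowski [12] used a priori bounds in place of parametrices for orthogonal polynomials. Beyond textbook analysis, the proof uses only the two facts about parabolic cylinder functions stated in Section 6.

We write $f\lesssim g$ for $f\le Cg$ with $C$ depending only on the initial data.

## 2. Reduction to a scalar problem

**Lemma 1.** *We have $|r(k)|+|r'(k)|\lesssim(1+|k|)^{-1}$ for $k\ne0$, $\ \sup|r|<1$, and*

$$r_1(0)+\overline{r_2(0)}+\overline{r_1(0)}\,r_2(0)=0. \tag{4}$$

*Proof.* Let $k\ge0$ and $j\in\{1,2\}$. The column $X_j$ solves $X_j=e_j+\mathcal TX_j$, where

$$\mathcal Tf(x)=-\int_x^\infty e^{k(x-x')(J-\omega^j)}V(x')f(x')\,dx'.$$

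The exponential has norm at most one. By the Volterra series, $(1-\mathcal T)^{-1}$ is bounded on $L^\infty$ and on $(1+|x|)L^\infty$. Also $\partial_k\mathcal T$ maps the first space into the second. These bounds are uniform in $k$.

Since $V_{jj}=0$, one integration by parts gives

$$|\mathcal Te_j|\lesssim\frac1{1+k},\qquad |\partial_k\mathcal Te_j|\lesssim\frac{1+|x|}{1+k}.$$

Hence $X_j-e_j=(1-\mathcal T)^{-1}\mathcal Te_j$ obeys the same two bounds. Insert this into $S$ and integrate the term linear in $V$ by parts. For $l,j\le2$, both $S_{lj}-\delta_{lj}$ and $S_{lj}'$ are then $O((1+k)^{-1})$. With (A) this bounds $r_1$ and $r_1'$. The proof for $r_2$ is the same.

At $k=0$, the matrices $S(0)=\exp(-\int V\,dx)$ and $S^A(0)=S(0)^{-T}$ are positive definite and circulant. Their $2\times2$ principal minors give $|r_1(0)|,|r_2(0)|<1$, so $\sup|r|<1$. The first row of $S(0)$ is proportional to $(1,r_1,\bar r_1)$, and the second row of $S^A(0)$ to $(\bar r_2,1,r_2)$. Their dot product vanishes, which is (4). ∎

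Fix $b\in(0,\frac12)$ with $\sup|r|\le\sin\pi b$. Let $x\ge0$, let $t$ be large, and put $\epsilon=t^{-1/2}$. We rescale the spectral variable by $\epsilon$, so that from now on

$$k=s+i\eta,\qquad \vartheta=i\sqrt3\,(k^2-2\kappa k).$$

For a scalar function $A$, write

$$A^*(k)=\overline{A(\bar k)},\qquad A^\sharp(k)=\overline{A(\omega\bar k)},\qquad \operatorname{Res}A=\lim_{k\to i\infty}\omega k\,(A(k)-1).$$

With the row vectors $\mathbf a_j=(1,\omega^j,\omega^{2j})$, $j\in\mathbb Z/3$, define

$$F_j(k)=\mathbf a_j\,m(x,t,\epsilon k)\,e_1,\qquad G_j(k)=\mathbf a_{1-j}\,m(x,t,\epsilon k)^{-T}e_1,\qquad \rho_j(s)=\omega^jr(\epsilon s).$$

We usually drop the index $j$.

Since $\mathbf a_j\mathcal A=\omega^j\mathbf a_j$ and $\mathbf a_j\mathcal B=\omega^j\bar{\mathbf a}_j$, the symmetries give $\mathbf a_jme_2=\omega^jF(\omega k)=\omega^jF^*(k)$. Thus $F=F^\sharp$, and likewise $G=G^\sharp$. Third columns do not jump on $\mathbb R$, so first columns do not jump on $\omega^2\mathbb R$. Hence $F$ and $G$ are bounded, analytic off $\mathbb R\cup\omega\mathbb R$, and tend to $1$ at infinity.

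By (2), $m_+e_1=m_-e_1+re^\vartheta m_-e_2$ and $m_+^{-T}e_1=m_-^{-T}e_1+\bar re^{-\vartheta}m_+^{-T}e_2$. Therefore, on $\mathbb R$,

$$F_+-F_-=\rho e^{\vartheta}\,\overline{F_+},\qquad G_+-G_-=\omega\bar\rho e^{-\vartheta}\,\overline{G_-}. \tag{5}$$

## 3. A Harnack inequality

Let $\Lambda=\{|\eta|<|s|/2\}$. This double sector is separated from its mirror image $\omega\Lambda$ by a positive angle. A point $k\in\Lambda$ has distance at least $|k|/2$ from $\omega\mathbb R$. For $L>0$ put

$$w_L(k)=(1+L/|\eta|)^b\,(1+L/|s|)^b.$$

**Lemma 2.** *Let $k\in\Lambda\setminus\mathbb R$, $L>0$ and $k'=k+L(2\operatorname{sgn}s+i\operatorname{sgn}\eta)$. Then $|F(k)|\lesssim w_L(k)\,|F(k')|$. The same holds for $G$.*

*Proof.* By (5), $F_+=e^\gamma F_-$ with $\gamma=-\log(1-\rho e^\vartheta\overline{F_+}/F_+)$. We set $\gamma=0$ where $F_+=0$. Then $|\gamma|\lesssim|\rho|\in L^2$ and $|\operatorname{Im}\gamma|\le\pi b$. The function $G$ has a multiplier with the same two properties, and we use nothing else about $\gamma$. Put

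$$g(k)=\frac1{2\pi i}\int_{\mathbb R}\frac{\gamma(\tau)\,d\tau}{\tau-k},\qquad h(k)=\frac1{2\pi}\int_{\mathbb R}\frac{\operatorname{Im}\gamma(\tau)\,d\tau}{\tau-k}.$$

Both $\operatorname{Re}(g-h)$ and $\operatorname{Im}h$ are Poisson integrals, so $|\operatorname{Re}(g-h)|\lesssim1$ and $|\operatorname{Im}h|\le\pi b/2$. Thus $e^{h/b}$ has nonnegative real part, and the Schwarz–Pick lemma gives

$$|h'(k)|\le b/|\eta|. \tag{6}$$

We claim that $A=Fe^{-g-g^\sharp}$ is constant. By the Plemelj formula, $A_+=A_-$ almost everywhere on $\mathbb R$. Moreover $|e^{-2h}|\le\operatorname{Re}e^{-2h}/\cos\pi b$, and a positive harmonic function has bounded integrals over the segments $I+i\eta$, for a compact interval $I$ and $0<|\eta|<1$. So $A$ is bounded in $L^2$ on these segments if $0\notin I$, and attains its boundary values in $L^1(I)$. By Morera's theorem and symmetry, $A$ is analytic in $\mathbb C\setminus\{0\}$.

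Integrating (6) from $\pm i$ gives $e^{-g}=O((1+|k|)^{2b}|\eta|^{-b})$. The mean of $|A|$ over $|k|=\varrho$ is therefore $O(\varrho^{2b}+\varrho^{-2b})$. Since $2b<1$, the Laurent series of $A$ reduces to a constant.

Now integrate (6) from $k$ to $k'$, first vertically and then horizontally. This gives

$$|\operatorname{Re}(g(k)-g(k'))|\le b\ln(1+L/|\eta|)+C.$$

The same argument applies to $g^\sharp$ with the line $\omega\mathbb R$. The points $k,k'$ lie on one side of that line, at distances at least $|s|/2$ and $L$, and $|k-k'|\le3L$. The resulting bound is $b\ln(1+L/|s|)+C$. ∎

## 4. The uniform bound

### 4.1 Removing the jump

Let $\nu=-\frac1{2\pi}\ln(1-|\rho|^2)$ and

$$D(k)=\exp\Big(-i\int_\kappa^\infty\nu(\tau)\Big(\frac1{\tau-k}-\frac1{\tau-\omega^2k}\Big)d\tau\Big),\qquad \alpha(s)=\begin{cases}\rho,&s<\kappa,\\ -\rho/(1-|\rho|^2),&s>\kappa.\end{cases} \tag{7}$$

The function $D=D^\sharp$ is independent of $j$, and $D(i\infty)=1$. It satisfies $|D^{\pm1}|\lesssim1$, because $\ln|D|$ is a sum of Poisson integrals. On $(\kappa,\infty)$ we have $D_-=(1-|\rho|^2)D_+$.

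Put $d(s)=\min(|s|,|s-\kappa|)$ and

$$\Omega=\{(s-\kappa)\eta>0,\ |\eta|<d(s)/2\}\subset\Lambda,\qquad \chi=\mathbf 1_\Omega\min\big(1,\,2-4|\eta|/d(s)\big).$$

In $\Lambda$ define

$$N=\frac{F+\chi\alpha e^\vartheta F^*}{D},\qquad K=D\big(G-\omega(\chi\alpha e^\vartheta)^*G^*\big). \tag{8}$$

Extend these to $\omega\Lambda$ by $N=N^\sharp$ and $K=K^\sharp$. Elsewhere put $N=F/D$ and $K=DG$.

Both functions are continuous across $\mathbb R\setminus\{0,\kappa\}$. For $s<\kappa$ this is (5). For $s>\kappa$ it is the equivalent form

$$F_-+\rho e^\vartheta\overline{F_-}=(1-|\rho|^2)F_+,\qquad G_+-\omega\bar\rho e^{-\vartheta}\overline{G_+}=(1-|\rho|^2)G_-.$$

On $\Omega$ we have $N^*=F^*/D^*$ and $K=DG$. Hence, in $\Lambda$,

$$\bar\partial N=WN^*,\qquad\bar\partial K=-\omega W^*K^*,\qquad W=\mathbf 1_\Omega\,e^\vartheta\frac{D^*}D\,\bar\partial(\chi\alpha). \tag{9}$$

Suppose $A=A^\sharp$ is bounded and $A(i\infty)=1$. Suppose also that $\bar\partial A$ is integrable, bounded near infinity, and zero outside $\Lambda\cup\omega\Lambda$. The Cauchy–Pompeiu formula and Liouville's theorem give

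$$A=1+\Phi+\Phi^\sharp,\quad\Phi(k')=\frac1\pi\iint_\Lambda\frac{\bar\partial A(k)}{k'-k}\,ds\,d\eta,\qquad\operatorname{Res}A=\frac2\pi\operatorname{Re}\iint_\Lambda\omega\,\bar\partial A. \tag{10}$$

Isolated discontinuities of a bounded function do not contribute. The bounds below show that (10) applies to $N$ and $K$. Since $\sum_j\omega^{1-j}F_j=3\omega m_{21}$ and $\sum_j\omega^{1-j}=0$, the reconstruction formula becomes

$$\sqrt t\,u(x,t)=\sum_j\omega^{1-j}\operatorname{Res}N_j. \tag{11}$$

### 4.2 The size of $W$

Put

$$\ell(s)=\frac1{1+|s-\kappa|},\qquad w(k)=w_{\ell(s)}(k),\qquad\mu(s)=\frac{\epsilon}{1+\epsilon|s|},\qquad\lambda=\epsilon\ln\frac1\epsilon.$$

Here $\ell$ is the local wavelength of $e^\vartheta$. On $\Omega$,

$$|e^\vartheta|=e^{-2\sqrt3|s-\kappa||\eta|}\lesssim e^{-|\eta|/\ell(s)}.$$

Lemma 1 gives $|\alpha'|+|\nu'|\lesssim\mu$ away from $0$ and $\kappa$. In $\Omega$, the function $\bar\partial\chi$ is supported on the two sets

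$$T_a=\{k\in\Omega:\ d(s)=|s-a|\le4|\eta|\},\qquad a\in\{0,\kappa\}.$$

On $T_a$ we have $|\eta|\le|k-a|\le5|\eta|$, $\ |\bar\partial\chi|\lesssim|k-a|^{-1}$ and $\ell(s)\le2\ell(a)$. Therefore

$$|W|\lesssim B+B_0+B_\kappa,\qquad B=\mathbf 1_\Omega\,\mu(s)e^{-|\eta|/\ell(s)},\qquad B_a=\mathbf 1_{T_a}\frac{e^{-|k-a|/(10\ell(a))}}{|k-a|}. \tag{12}$$

We need the following elementary bounds:

$$\int_{\mathbb R}\frac{\mu(\tau)\,d\tau}{|\tau-k|}\lesssim\lambda\ln\Big(2+\frac1{|\eta|}\Big), \tag{13}$$

$$\iint Bw^2\lesssim\lambda,\qquad\sup_{k'}\iint\frac{Bw}{|k-k'|}\lesssim\lambda,\qquad\iint B_aw\lesssim\ell(a). \tag{14}$$

For (13), use $\mu\le\epsilon$ on $|\tau-s|<1/\epsilon$ and Cauchy–Schwarz elsewhere. The three bounds in (14) all use $2b<1$.

- For the first, integrate in $\eta$ to get $C\int\mu\ell\,(1+1/|s|)^{2b}ds$, and apply (13) at $k=\kappa+i$.
- For the second, the part $|k-k'|\ge1$ is covered by the first. The rest is $O(\epsilon)$ by Hölder's inequality, since $w$ is bounded in $L^\sigma$ on unit discs for $2<\sigma<1/b$.
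- For the third, use $w\lesssim(1+\ell(a)/|k-a|)^{2b}$ on $T_a$ and polar coordinates.

### 4.3 The a priori estimate

**Proposition 3.** *There is $t_0$ such that $|F|+|G|\lesssim w$ on $\Lambda\setminus\mathbb R$ for all $t\ge t_0$ and $x\ge0$.*

The idea is to move $R$ wavelengths away from the contour. By Lemma 2 this costs a factor $R^{2b}$, while the Cauchy kernel gains $R^{-1}$.

*Proof.* Let $R\ge1$ and $L(s)=R^2/(R+|s-\kappa|)$. This function is 1-Lipschitz, satisfies $R\ell\le L\le R^2\ell$, and obeys $L(s)\le2L(a)$ on $T_a$. Write $w_L(k)$ for $w_{L(s)}(k)$, and set

$$M=\sup_{\Lambda\setminus\mathbb R}|F|/w_L.$$

This is finite because $F$ is bounded. The implied constants below do not depend on $R$.

Given $k\in\Lambda\setminus\mathbb R$, let $k'=s'+i\eta'\in\Lambda$ be the point of Lemma 2 for $L=L(s)$. That lemma gives $M\lesssim\sup|F(k')|$, the supremum being over all such $k'$.

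Since $|s'-s|\le2R$, we have $L(s')\le3L(s)\le3|\eta'|$. Consequently

$$w_L(k')\lesssim1,\qquad|\eta'|/\ell(s')\ge R/3,\qquad L(a)\le L(s')+|s'-a|\le4|k'-a|.$$

Now use (8), (9) and (10). The term $\Phi^\sharp$ obeys the same bound as $\Phi$, because $\Lambda$ and $\omega\Lambda$ are separated. We get

$$|F(k')|\lesssim1+Me^{-R/3}+M\iint\frac{(B+B_0+B_\kappa)\,w_L}{|k-k'|}\,ds\,d\eta.$$

Since $w_L\le R^2w$, the term $B$ contributes $O(R^2\lambda)$ to the integral, by (14).

For $B_a$, put $\varrho=L(a)/\ell(a)\ge R$ and substitute $k=a+\ell(a)z$, $\ k'=a+\ell(a)z'$. Then $|z'|\ge\varrho/4$, and the contribution is at most a constant times

$$\varrho^{2b}\iint_{\mathbb C}\frac{e^{-|z|/10}(1+1/|z|)^{2b}}{|z|\,|z-z'|}\lesssim\frac{\varrho^{2b}}{|z'|}\lesssim R^{2b-1}.$$

Altogether,

$$M\le C+CM\big(e^{-R/3}+R^{2b-1}+R^2\lambda\big).$$

Choose first $R$ and then $t_0$ so that the last term is at most $M/2$. Then $|F|\le2CR^2w$. The proof for $G$ is the same, with $K$ and $W^*$ in place of $N$ and $W$. ∎

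## 5. The comparison identity and the self-similar limit

Let a tilde denote the objects built from a second coefficient $\tilde\rho$ with the same $\kappa$. By (9),

$$\omega\,\bar\partial(N\tilde K)=\omega WN^*\tilde K-(\omega\tilde WN^*\tilde K)^*.$$

The integrals of $A$ and $A^*$ over $\Lambda$ have the same real part, so

$$\operatorname{Re}\iint_\Lambda\omega\,\bar\partial(N\tilde K)=\operatorname{Re}\iint_\Omega\omega\,(W-\tilde W)N^*\tilde K. \tag{15}$$

Put $f=\alpha D^*/D$. In both applications $|\tilde\rho'|\lesssim\mu$, and hence

$$|W-\tilde W|\lesssim B+(B_0+B_\kappa)\,|f-\tilde f|. \tag{16}$$

First take the solution itself at a later time $\tilde t\ge t$, with the same $\kappa$ and $j$. By Lemma 1,

$$|\alpha-\tilde\alpha|+|\nu-\tilde\nu|\lesssim\min(1,\epsilon|s|)\lesssim|s|\,\mu(s).$$

For $k\in\Lambda$, the kernel in (7) is $O\big(|k|/(\tau|\tau-k|)\big)$. So (13) gives

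$$|f-\tilde f|\lesssim\lambda\,|k|\ln(2+1/|\eta|).$$

On $\Omega$ we have $|N^*\tilde K|\lesssim w^2$ by Proposition 3, and $|k|w^2\lesssim(1+|k|)(1+1/|\eta|)^{2b}$. Apply (10) to $N\tilde K$ and use (14)–(16), with polar coordinates on each $T_a$:

$$|\operatorname{Res}N+\operatorname{Res}\tilde K|\lesssim\lambda+\lambda\int_0^\infty e^{-\varrho/10}(1+\kappa+\varrho)\Big(1+\frac1\varrho\Big)^{2b}\ln\Big(2+\frac1\varrho\Big)d\varrho\lesssim(1+\kappa)\lambda.$$

At equal times, (15) gives $\operatorname{Res}\tilde K=-\operatorname{Res}\tilde N$. Thus $\operatorname{Res}N$ satisfies the Cauchy criterion as $t\to\infty$ with $\kappa$ fixed. By (11), there is a function $\mathcal U_\infty$ with

$$\sqrt t\,u(x,t)=\mathcal U_\infty(\kappa)+O\big((1+\kappa)\lambda\big),\qquad x\ge0. \tag{17}$$

This is the estimate in (b). Section 7 identifies $\mathcal U_\infty$.

## 6. Proof of (c)

Let $\kappa\ge1$. We apply (15) with a constant $\tilde\rho$ on the single line $\mathbb R$. Note that $\nu(\kappa)=\nu_1$. Using principal branches, put

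$$\zeta=12^{1/4}(k-\kappa),\qquad z=e^{-i\pi/4}\zeta,\qquad\tilde D=(-\zeta)^{i\nu_1}.$$

Then $\tilde D^{\pm1}$ is bounded, and $\tilde D_-=e^{-2\pi\nu_1}\tilde D_+$ on $(\kappa,\infty)$.

**Choice of $\tilde\rho$.** Let $\Delta=D/\tilde D$. Integration by parts in (7) gives

$$\log\Delta=-i\nu_1\log\big(12^{1/4}(\kappa-\omega^2k)\big)+i\int_\kappa^\infty\big[\log(\tau-k)-\log(\tau-\omega^2k)\big]\,d\nu(\tau).$$

So $\Delta$ has a limit at $\kappa$, and $2\arg\Delta(\kappa)=-\nu_1\ln(6\sqrt3\kappa^2)-\theta_1$. Choose

$$\tilde\rho=\rho(\kappa)\,e^{-2i\arg\Delta(\kappa)}.$$

By (13), $|(\log\Delta)'|\lesssim\kappa^{-1}+\lambda\ln(2+1/|\eta|)$ in $\Lambda\setminus\mathbb R$. Integrating along the segments from $\kappa$ to $k$ and to $\bar k$, and using $|\alpha'|\lesssim\epsilon$, we get

$$|f-\tilde f|\lesssim(\kappa^{-1}+\lambda)(1+|k-\kappa|)\qquad\text{on }T_\kappa. \tag{18}$$

**The test function.** Let $\mathcal D_n$ be the parabolic cylinder function, and put $\phi_n(z)=e^{z^2/4}\mathcal D_n(z)$. We use two classical facts [13, §§12.2(v), 12.9].

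1. $\displaystyle\phi_n(z)=e^{i\pi n}\phi_n(-z)+\frac{\sqrt{2\pi}}{\Gamma(-n)}e^{i\pi(n+1)/2}e^{z^2/2}\phi_{-n-1}(-iz)$.
2. As $z\to\infty$ in closed subsectors of $|\arg z|<3\pi/4$, $\ \phi_n(z)=z^n(1+O(z^{-2}))$. If $-1\le\operatorname{Re}n\le0$, then $\phi_n$ is bounded on $|\arg z|\le3\pi/4$. Both statements are locally uniform in $n$.

Define $\beta$ by

$$\frac{\sqrt{2\pi}\,e^{-\pi\nu_1/2}}{\Gamma(1+i\nu_1)}\,\beta=\omega\,\overline{\tilde\rho}\,e^{i\sqrt3\kappa^2}. \tag{19}$$

Then $|\beta|^2=\nu_1$, because $|\Gamma(1+i\nu_1)|^2=\pi\nu_1/\sinh\pi\nu_1$. Set

$$\tilde G=\begin{cases}e^{-3\pi\nu_1/4}\big(\phi_{-i\nu_1}(z)+\beta\,\phi_{-i\nu_1-1}(z)\big),&\eta>0,\\ e^{\pi\nu_1/4}\big(\phi_{-i\nu_1}(-z)-\beta\,\phi_{-i\nu_1-1}(-z)\big),&\eta<0.\end{cases}$$

On $\mathbb R$ we have $\overline{-z}=-iz$ and $z^2/2=-\vartheta-i\sqrt3\kappa^2$. Fact 1 therefore gives

$$\tilde G_+-\tilde G_-=\frac{\sqrt{2\pi}\,e^{-\pi\nu_1/4}}{\Gamma(1+i\nu_1)}\,\beta e^{z^2/2}\big(\phi_{i\nu_1}(-iz)-\bar\beta\,\phi_{i\nu_1-1}(-iz)\big)=\omega\overline{\tilde\rho}\,e^{-\vartheta}\,\overline{\tilde G_-}.$$

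This is the second relation in (5).

Define $\tilde K$ by (8) in $\Lambda$, and by $\tilde D\tilde G$ everywhere else. It satisfies (9). By Fact 2 it is uniformly bounded, and $\tilde D\tilde G=1+\beta/z+O(z^{-2})$ when $\arg\zeta$ stays away from $\pi\mathbb Z$. In particular $\tilde K^\sharp$, which is analytic in $\Lambda$, equals $1+O(1/\kappa)$ on $T_\kappa$.

**Conclusion.** Apply (10) to $A=N(\tilde K+\tilde K^\sharp-1)$. In $\Lambda$,

$$\bar\partial A=\bar\partial(N\tilde K)+(\tilde K^\sharp-1)WN^*.$$

By Proposition 3, (14)–(16) and (18),

$$|\operatorname{Res}A|\lesssim\iint\big(B+B_0+(\kappa^{-1}+\lambda)(1+|k-\kappa|)B_\kappa\big)w\lesssim\lambda+\kappa^{-1}.$$

On the other hand, $\operatorname{Res}A=\operatorname{Res}N+2\cdot12^{-1/4}\operatorname{Re}(\omega e^{i\pi/4}\beta)$. Reading off $\arg\beta$ from (19) gives $-\omega e^{i\pi/4}\beta=\sqrt{\nu_1}\,\omega^{1-j}e^{i\Theta}$. Hence

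$$\operatorname{Res}N_j=3^{-1/4}\sqrt{2\nu_1}\,\operatorname{Re}\big(\omega^{1-j}e^{i\Theta}\big)+O(\lambda+\kappa^{-1}).$$

By (11), $\sqrt t\,u=3^{3/4}\sqrt{\nu_1/2}\;e^{-i\Theta}+O(\lambda+\kappa^{-1})$. Taking real and imaginary parts proves (c). ∎

## 7. Proof of (a) and (b)

It remains to identify the limit in (17). Fix $\kappa\ge0$. No uniformity in $\kappa$ is needed here.

**Passing to the limit.** By (10), (12), (14) and Proposition 3, the $N_j$ are locally bounded off $\{0,\kappa,\omega\kappa\}$, uniformly in $t$. By (8), so are the $F_j$. By Montel's theorem, the $F_j$ converge off $\mathbb R\cup\omega\mathbb R$ along a subsequence of any sequence $t\to\infty$. Denote limits by a superscript $0$, so that $\rho^0(s)=\omega^jr(\pm0)$ for $\pm s>0$.

In (10), the part of $W$ containing $\alpha'$ disappears in the limit, by (14). The rest converges by dominated convergence. Thus $N^0$ satisfies (10) with a density that is $O((B_0+B_\kappa)w)$. It follows that:

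- $N^0$ is continuous off $\{0,\kappa,\omega\kappa\}$, so $F^0$ satisfies (5) with $\rho^0$;
- $N^0$ and $F^0$ are $O(|k-a|^{-2b})$ near each of these three points $a$;
- $N^0=1+(\lim\operatorname{Res}N)/(\omega k)+O(k^{-2})$ in all directions.

**Solving (P).** Apply the first formula in (8) to $F^0$ and $\rho^0$, with two changes. Replace $\kappa$ by $0$ in (7), so that $D$ becomes a positive, piecewise constant function $D^P$. Replace $\chi$ by the indicator of $\{0<\arg(\pm k)<\pi/6\}$. Extend by $\sharp$-symmetry as before, and call the result $F^P$.

As before, $F^P$ has no jump on $\mathbb R\cup\omega\mathbb R$. If $\kappa>0$, its singularities at $\kappa$ and $\omega\kappa$ are removable, since $2b<1$. Its only jumps are

$$F^P_+-F^P_-=\begin{cases}\overline{r_1(0)}\,e^\vartheta\,\omega^jF^{P*},&\arg k=\pi/6,\\ r_2(0)\,e^\vartheta\,\omega^jF^{P*},&\arg k=7\pi/6,\end{cases}$$

and their mirror images. For large $k$, $F^P$ differs from $(D^0/D^P)N^0$ by an exponentially small term. The factor $D^0/D^P$ is independent of $j$, analytic at infinity, and equal to $1$ there.

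Define $m^P$ by $\mathbf a_jm^Pe_1=F^P_j$ and $m^P(k)=\mathcal Am^P(\omega k)\mathcal A^{-1}$. The jumps above are exactly those of the first column in (P). So $m^P$ has the jumps and the expansion required in (P), and (11) gives $\mathcal U=\mathcal U_\infty$.

The product of the six matrices $Q$ around the origin is $(Q_-Q_+\mathcal A^{-1})^3$. The characteristic polynomial of $Q_-Q_+\mathcal A^{-1}$ is $\xi^3-\bar c\,\xi^2+c\,\xi-1$, where $c$ is the left side of (4). Since $c=0$, the product is $I$. Hence each branch of $\Psi$ is single-valued around $0$. Being $O(|k|^{-2b})$, it is entire.

So $m^P$ is bounded and solves (P). Liouville's theorem gives $\det m^P=1$ and uniqueness. In particular, no subsequence was needed.

**The differential equation.** Let $V^0$ be the matrix $V$ with $u$ replaced by $\mathcal U$. The symmetries give $V^0=[m_1,J]$. By (17), $\sqrt t\,V\to V^0$ locally uniformly in $\kappa$, so the $x$-equation in (R) passes to the limit. By construction, $\Psi$ differs from $m^0e^{2\kappa kJ+k^2J^2}$ by a right factor independent of $\kappa$. Therefore

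$$\Psi_\kappa=2(kJ+V^0)\Psi.$$

The jumps of $\Psi$ are constant, so $\Psi_k\Psi^{-1}$ is entire. The expansion of $m^P$ persists slightly across each ray, where the jump is exponentially close to $I$, so it may be differentiated. Liouville's theorem gives

$$\Psi_k=2(kJ^2+\kappa J+\hat V)\Psi,\qquad\hat V=[m_1,J^2]=JV^0+V^0J.$$

Compatibility at $k=0$ reads $\hat V_\kappa+2[\kappa J+\hat V,V^0]=0$. Its $(2,1)$ entry is $v_\kappa=-2i\sqrt3(\kappa v+\bar v^2)$ for $v=V^0_{21}$, that is,

$$\mathcal U_\kappa=2iy\,\mathcal U+2\overline{\mathcal U}^{\,2}.$$

Write $\mathcal U=\frac{\sqrt3}4H+\frac{3i}4(P+\frac23y)$ with $H$ real. In the variable $y$, the equation becomes

$$P'=HP-\tfrac23,\qquad H'=-\tfrac12H^2+\tfrac32P^2+4yP+2y^2.$$

So $P$ and $H$ are smooth, the zeros of $P$ are simple, and $H=(P'+\frac23)/P$. Eliminating $H$ gives (3). This proves (a), and (17) is now (b). ∎

## Appendix. The representation (R)

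We recall the standard construction [3, 5], since it is usually applied to (1) for Schwartz solutions. Let $p,q\in C([0,\infty);L^1\cap H^1)$ solve (1) in distributions, and assume (A). Here $k$ is unscaled. Let $Y,Y^A$ be the analogues of $X,X^A$ normalized at $x=-\infty$. Dot and cross products are bilinear.

**Time evolution.** Equation (1) is the zero-curvature equation $V_t=Z_x+[Z,kJ+V]$, where the entries of $Z-k^2J^2$ are linear combinations of $p,q,p_x,q_x,p^2,pq,q^2$ [2]. For $k>0$ and $j=1,2$, put $\varphi=Y^A_1e^{-\omega kx}$ and $\psi=X_je^{\omega^jkx}$. Then $S_{1j}=\varphi\cdot\psi$, and

$$\partial_tS_{1j}=-\int\varphi\cdot V_t\psi\,dx=-\big[\varphi\cdot Z\psi\big]_{-\infty}^{\infty}=k^2(\omega^2-\omega^{2j})S_{1j}.$$

To justify this, mollify $V$ and $Z$ in $(x,t)$. Since $V$ and $Z-k^2J^2$ lie in $C_tL^2_x$, the commutator error tends to zero in $L^1_x$, locally uniformly in $t$. Also $S_{1j}$ depends continuously on $V\in L^1$.

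The same computation applies to $S^A$. So $S_{11}$ and $S^A_{11}$ are conserved, and $r$ is multiplied by $e^{i\sqrt3k^2t}$. It thus suffices to construct $m$ at $t=0$ for $V\in L^1\cap H^1$.

**Construction.** In each of the six sectors, order the indices so that $\operatorname{Re}\omega^ak<\operatorname{Re}\omega^bk<\operatorname{Re}\omega^ck$. The Volterra kernels for $X_a,Y^A_a,Y_c,X^A_c$ are bounded there. These columns are therefore bounded, analytic, and continuous up to the boundary. By the Riemann–Lebesgue lemma they tend to $e_a$ or $e_c$ as $k\to\infty$, uniformly in $x$. Define

$$me_a=X_a,\qquad me_b=\pm X^A_c\times Y^A_a/S_{aa},\qquad me_c=Y_c/S^A_{cc},$$

with the sign for which $m\to I$. By (A) and symmetry, the denominators do not vanish. The matrix $m$ solves the $x$-equation and inherits the symmetries of $V$.

We have $Y^A_a\cdot X_a=S_{aa}$ and $X^A_c\cdot Y_c=S^A_{cc}$. The products $X^A_c\cdot X_a$ and $Y^A_a\cdot Y_c$ vanish, because they are bounded in $x$ and are constant multiples of unbounded exponentials. Hence $\det m=1$, $\ m^{-T}e_c=X^A_c$ and $m^{-T}e_a=Y^A_a/S_{aa}$.

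**The jump.** For $k>0$, we have $m_+e_1=X_1$ and $m_-e_2=X_2$, and the third column does not jump. Since $X_1\times m_+e_2=X^A_3=X_1\times X_2$, the vector $m_+e_2-X_2$ is a multiple of $X_1$. Pairing with $Y^A_1$ gives $m_+e_2=X_2-r_1e^{-\vartheta}X_1$. This relation and its image under the $\mathcal B$-symmetry give (2). For $k<0$, apply the same argument to $m^{-T}$.

**Reconstruction.** For $k\in i\mathbb R_+$,

$$m_{21}=-\int_x^\infty e^{\sqrt3|k|(x-x')}(Vm)_{21}\,dx'.$$

Hence $(\omega-\omega^2)k\,m_{21}\to V_{21}$, which is the formula for $u$ in (R).
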